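# A maximum principle proof that the landscape function is comparable to the squared critical radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poggi proved that the landscape function of $-\operatorname{div}A\nabla+V$, for a Shen potential $V$, is pointwise comparable to $m(\cdot,V)^{-2}$, where $m$ is the Fefferman–Phong–Shen maximal function. The known proofs rest on the Fefferman–Phong–Shen inequality and on exponential decay estimates. We prove the theorem in full generality with two explicit barriers and one maximum point. The Fefferman–Phong–Shen inequality becomes a corollary. We then give direct proofs of the magnetic eigenvalue bounds with which Poggi answered two questions of Shen.

## 1. The theorem

Let $n\ge3$. Let $A$ be a real measurable matrix on $\mathbb R^n$, not necessarily symmetric, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $\|A\|_\infty\le1/\lambda$. Let $0\le V\in L^1_{\rm loc}(\mathbb R^n)$ with $\int V>0$. Put
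$$L_0=-\operatorname{div}A\nabla,\qquad L=L_0+V,\qquad \Phi(x,r)=r^{2-n}\int_{B(x,r)}V .$$
We call $V$ a *Shen potential* if there are $C_0,C_1,\delta>0$ such that, for all $x$ and $0<r<R$,
$$\Phi(x,r)\le C_0(r/R)^\delta\,\Phi(x,R),\tag{V1}$$
$$2^{n-2}\Phi(x,2r)\le C_1\big(\Phi(x,r)+1\big).\tag{V2}$$
Its critical radius is
$$\rho(x)=\frac1{m(x,V)}=\sup\{r>0:\Phi(x,r)\le C_1\}.$$

Let $\mathcal D(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $(\int|\nabla f|^2+Vf^2)^{1/2}$, and let $L_\Omega^{-1}$ be the Lax–Milgram solution operator in this space. Put $B_R=B(0,R)$ and $u_R=L_{B_R}^{-1}1$, extended by zero. The *landscape function* is $u=\lim_{R\to\infty}u_R$.

**Theorem 1** (Poggi [P, Theorem 1.31]). *Let $V$ be a Shen potential. Then $u$ is a continuous weak solution of $Lu=1$, and*
$$C^{-1}\rho(x)^2\le u(x)\le C\rho(x)^2\qquad\text{for every }x\in\mathbb R^n,$$
*where $C$ depends only on $n,\lambda,C_0,C_1,\delta$. Moreover $u=\lim_{k\to\infty}L_{\mathbb R^n}^{-1}\mathbf 1_{B_k}$ a.e. In terms of the kernel $\Gamma$ of $L_{\mathbb R^n}^{-1}$, this says that $\int\Gamma(\cdot,y)\,dy=u\in L^\infty_{\rm loc}$.*

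This is the result that [P] describes as "at the heart of this investigation". The solutions of Shen's questions are derived from it there.

### Previous proofs

Poggi's proof [P, §4] takes the lower bound from Shen's lower estimate for $\Gamma$ [S99]. For the upper bound, it splits the constant $1$ into annuli and sums an Agmon-type decay estimate of Mayboroda and Poggi [MP]. This requires the Fefferman–Phong–Shen inequality, the Agmon metric of $m$, and long-range growth estimates for $m$. Also, [MP] assumes more than (V1)–(V2), and the extension is left to the reader in [P].

The shortest proof I know is due to Bachmann, Froese and Schraven [BFS, §3]. It treats $A=I$ by integrating Shen's two-sided exponential bounds for $\Gamma$, so it relies on the main theorem of [S99]. They also treat $n=1,2$ by descent.

### What is new

The proof below uses no Fefferman–Phong inequality, Agmon metric, decay estimate or bound on $\Gamma$. The only elliptic estimates it quotes are classical facts about $L_0$, in which $V$ does not appear. For $A=I$ these follow from the explicit Green function of a ball and elementary properties of subharmonic functions.

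Sections 2 and 3 contain the whole proof. Section 4 is a supplement that derives the magnetic applications. The existence theorem and a priori decay estimates of [P] for general potentials are separate results, which we neither use nor reprove.

## 2. Preliminaries

In Sections 2 and 3, the constants $c,C>0$ depend only on $n,\lambda,C_0,C_1,\delta$. Subscripts indicate further dependence.

**(G) The Green function of $L_0$.** Each ball $B=B(x,r)$ has a kernel $g_B$ with
$$0\le g_B(y,z)\le C|y-z|^{2-n},\qquad g_B(x,z)\ge cr^{2-n}\quad\text{if }|z-x|\le r/2 .$$
For bounded $f$, the function $G_Bf=\int_Bg_B(\cdot,z)f(z)\,dz$ satisfies
$$G_Bf\in W_0^{1,2}(B)\cap C(\overline B),\qquad G_Bf|_{\partial B}=0,\qquad L_0G_Bf=f.\tag{1}$$
See [GW, §1], which allows nonsymmetric $A$, and [GT, Chapter 8] for continuity.

**(M) The weak maximum principle.** Let $\Omega$ be bounded and open. *If $w\in W^{1,2}(\Omega)\cap L^2(\Omega,V\,dx)$, $Lw\le0$ and $w_+\in W_0^{1,2}(\Omega)$, then $w\le0$.*

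Indeed, since $V\in L^1(\Omega)$, truncation and bounded approximation show that $w_+$ is a limit in $\mathcal D(\Omega)$ of nonnegative test functions. Testing with $w_+$ gives $\nabla w_+=0$. The condition on $w_+$ holds, in particular, if $w\in C(\overline\Omega)$ and $w\le0$ on $\partial\Omega$.

The next two lemmas are elementary and known in substance; compare [S99] and [CFG].

**Lemma 2.** *We have $0<\rho<\infty$ and $\Phi(z,\rho(z))=C_1$. For $K\ge1$ we have $\Phi(z,K\rho(z))\le C_K$, and*
$$|x-z|\le K\rho(z)\quad\Longrightarrow\quad\rho(z)\le C_K\,\rho(x).\tag{2}$$
*In particular, $\rho(z)\le|x-z|+C\rho(x)$ for all $x,z$.*

*Proof.* The function $\Phi(z,\cdot)$ is continuous. By (V1) it tends to $0$ at $0$ and to $\infty$ at $\infty$. This proves the first sentence. Iterating (V2) gives $\Phi(z,K\rho(z))\le C_K$.

For (2), put $r=\rho(z)$. Then $B(x,r)\subset B(z,(K+1)r)$, so $\Phi(x,r)\le C_K$. If $r>\rho(x)$, then (V1) gives $C_1\le C_0(\rho(x)/r)^\delta C_K$, which proves (2). The last assertion follows from the case $K=1$. ∎

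**Lemma 3.** *Let $B=B(x,r)$. Then (1) holds whenever $f/(1+V)$ is bounded. The functions $t=G_B1$ and $v=G_BV$ satisfy*
$$0\le t\le Cr^2,\qquad t(x)\ge cr^2,\qquad 0\le v\le C\Phi(x,3r),\qquad v(x)\ge c\,\Phi(x,r/2).$$

*Proof.* For $y\in B$ and $s\le2r$, splitting into dyadic annuli and using (V1) gives
$$\int_{B(y,s)}\frac{V(z)\,dz}{|y-z|^{n-2}}\le C\sum_{j\ge0}\Phi(y,2^{-j}s)\le C\Big(\frac sr\Big)^\delta\Phi(y,2r)\le C\Big(\frac sr\Big)^\delta\Phi(x,3r).\tag{3}$$
Taking $s=2r$ bounds $v$ from above. The other bounds are immediate from (G).

Now let $f/(1+V)$ be bounded, and put $f_k=f\mathbf 1_{\{|f|\le k\}}$ and $w_k=G_Bf_k$. Splitting the integral at distance $s$ and using (3), we get
$$|G_Bf-w_k|\le C_{f,V,B}\,(s^2+s^\delta)+Cs^{2-n}\|f-f_k\|_{L^1(B)}.$$
Hence $w_k\to G_Bf$ uniformly. Since $\lambda\|\nabla(w_k-w_l)\|_2^2\le\|f_k-f_l\|_1\|w_k-w_l\|_\infty$, the convergence also holds in $W_0^{1,2}(B)$. So (1) passes to the limit. ∎

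By (M), $0\le u_R\le G_{B_R}1$. Thus Lemma 3 applies to $f=1-Vu_R$. The function $u_R-G_{B_R}f$ lies in $W_0^{1,2}(B_R)$ and is annihilated by $L_0$, so it vanishes. Therefore $u_R$ is continuous on $\mathbb R^n$ and has compact support. By (M) again, $u_R$ increases with $R$.

## 3. Proof of Theorem 1

### The lower bound

Let $B=B(x,r)$ with $r=\varepsilon\rho(x)$ and $\varepsilon<1/3$. Take $t,v$ from Lemma 3 and put $T=\max t$. The function $t-Tv$ vanishes on $\partial B$, and
$$L(t-Tv)=1-V(T-t)-TVv\le1 .$$
If $B\subset B_R$, then (M), Lemma 3 and (V1) give
$$u_R(x)\ge t(x)-Tv(x)\ge r^2\big(c-C\Phi(x,3r)\big)\ge r^2(c-C\varepsilon^\delta).$$
A small fixed $\varepsilon$ yields $u(x)\ge c\rho(x)^2$.

### The upper bound

*Step 1: $u_R$ loses a fixed fraction across a critical ball.* Let $z\in\mathbb R^n$ and $B=B(z,2\rho(z))$. Take $t,v$ from Lemma 3, and put
$$P=\max v,\qquad M=\max_{\overline B}u_R,\qquad w=t+M\Big(1-\frac v{1+P}\Big).$$
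Then $w\ge0$ in $B$, $w=M$ on $\partial B$, and
$$Lw=1+Vt+MV\,\frac{P-v}{1+P}\ge1 .$$
Applying (M) in $B\cap B_R$ gives $u_R\le w$ in $B$. By Lemmas 2 and 3,
$$t(z)\le C\rho(z)^2,\qquad v(z)\ge c\,\Phi(z,\rho(z))=cC_1,\qquad P\le C\Phi(z,6\rho(z))\le C.$$
So there is $\theta\in(0,1)$, depending only on $n,\lambda,C_0,C_1,\delta$, such that
$$\sqrt{u_R(z)}\le C\rho(z)+\theta\max_{|y-z|\le2\rho(z)}\sqrt{u_R(y)}\qquad\text{for all }z\text{ and }R.\tag{4}$$

*Step 2: touch the graph of $\sqrt{u_R}$ from above with a cone.* Fix $x$. Since $u_R$ is continuous and bounded, the function
$$y\mapsto\sqrt{u_R(y)}-|y-x|$$
attains its maximum over $\mathbb R^n$ at some point $z$. Put $s=\sqrt{u_R(z)}$. Maximality gives
$$\sqrt{u_R(x)}+|x-z|\le s,\qquad \sqrt{u_R(y)}\le s+|y-z|\quad\text{for all }y.$$

Insert the second inequality in (4). This gives $s\le C\rho(z)+\theta\big(s+2\rho(z)\big)$, so
$$s\le K\rho(z),\qquad K=\frac{C+2}{1-\theta}.$$
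The first inequality now gives $|x-z|\le K\rho(z)$. By (2),
$$\sqrt{u_R(x)}\le s\le K\rho(z)\le KC_K\,\rho(x).$$
Letting $R\to\infty$ proves $u(x)\le C\rho(x)^2$.

### The remaining assertions

By Lemma 2, $\rho$ is locally bounded. Hence so is $u$, and $u_R\to u$ in $L^2_{\rm loc}$. For $R<R'$, the function $w=u_{R'}-u_R\ge0$ satisfies $L_0w=-Vw\le0$ in $B_R$. Local boundedness of subsolutions [GT, Theorem 8.17] and Caccioppoli's inequality give
$$\sup_Bw+\|\nabla w\|_{L^2(B)}\le C_B\|w\|_{L^2(2B)}\qquad\text{if }4B\subset B_R.$$
So $u_R\to u$ locally uniformly and in $W^{1,2}_{\rm loc}$. Thus $u$ is continuous and $Lu=1$.

Finally, for $k\le R$, (M) gives $u_k\le L_{B_R}^{-1}\mathbf 1_{B_k}\le u_R$. The increasing spaces $\mathcal D(B_R)$ have dense union in $\mathcal D(\mathbb R^n)$. By convergence of Galerkin approximations (Céa's lemma), the middle term tends to $L_{\mathbb R^n}^{-1}\mathbf 1_{B_k}$ in $\mathcal D(\mathbb R^n)\subset L^{2n/(n-2)}$. Hence $u_k\le L_{\mathbb R^n}^{-1}\mathbf 1_{B_k}\le u$ a.e. Let $k\to\infty$. ∎

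The barriers are first-order perturbation expansions, in the spirit of Khas'minskii's lemma. The choice of $z$ is the point-selection device familiar from Ekeland's principle and from blow-up arguments such as [PQS]. It replaces the Agmon metric: we use (4) once, at one point, instead of propagating decay across many critical balls.

## 4. Supplement: the magnetic applications

Let $a\in L^2_{\rm loc}$ be a real vector field with $b_{jk}=\partial_ka_j-\partial_ja_k\in L^1_{\rm loc}$. Put $|\mathbf B|=\sum_{j<k}|b_{jk}|$ and $D=\nabla-ia$. In this section $V\in L^1_{\rm loc}$ may change sign, and $f\in C_c^\infty$ is complex-valued.

### 4.1. Uncertainty principles

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $0\le W\in L^1_{\rm loc}(\Omega)$. Let $u\ge0$ be a weak solution of $-\Delta u+Wu=1$, with $u\in W^{1,2}_{\rm loc}$ and $Wu\in L^1_{\rm loc}$. Put $g=|f|$. Following [ADFJM], test the equation with the bounded function $g^2/(u+\varepsilon)$:
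$$\int\Big|\nabla g-\frac{g\nabla u}{u+\varepsilon}\Big|^2+\frac{g^2}{u+\varepsilon}=\int|\nabla g|^2+\frac u{u+\varepsilon}Wg^2 .$$
Fatou's lemma and the diamagnetic inequality $|\nabla g|\le|Df|$ show that $u>0$ a.e. and
$$\int u^2\Big|\nabla\frac{|f|}u\Big|^2+\frac{|f|^2}u\le\int|Df|^2+W|f|^2.\tag{5}$$
If $W$ is a Shen potential on $\mathbb R^n$, $n\ge3$, then Theorem 1 gives
$$\int m(\cdot,W)^2|f|^2\le C\int|Df|^2+W|f|^2.\tag{6}$$
For $a=0$ this is the Fefferman–Phong–Shen inequality.

As in [AHS] and [P], integration by parts gives $\int b_{jk}|f|^2=2\operatorname{Im}\int D_jf\,\overline{D_kf}$. So for any constant signs $\sigma_{jk}=\pm1$,
$$\sum_{j<k}\sigma_{jk}\int b_{jk}|f|^2\le(n-1)\|Df\|_2^2.\tag{7}$$
If $W=V+\sum_{j<k}\sigma_{jk}b_{jk}\ge0$, the integral on the right of (5) and (6) is therefore at most $\int n|Df|^2+V|f|^2$. These are the two magnetic uncertainty principles of [P, §1.3].

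The arXiv version of [P] states the second one without the factor $n$. This is harmless for $V\ge0$, but the factor cannot be dropped in general. In $\mathbb R^3$, take $b_{12}=b_{13}=b_{23}=1$ and $V=-2$. Then $W=1$, while $\inf\|Df\|_2^2/\|f\|_2^2=\sqrt3<2$.

### 4.2. Eigenvalue bounds

Let $n\ge3$ and $q(f)=\int_{\mathbb R^n}|Df|^2+V|f|^2$. Let $N(\mu)$ be the supremum of the dimensions of subspaces of $C_c^\infty$ on which $q(f)<\mu\|f\|_2^2$ for $f\ne0$. This is the variational form of the spectral counting function.

Write $\ell(Q)$ for the side of a cube and $g_E$ for the mean of $g$ over $E$. The class $RH_{n/2}$ consists of the nonzero weights $W$ with $((W^{n/2})_B)^{2/n}\le C\,W_B$ for all balls $B$. They are Shen potentials: they are doubling, and Gehring's lemma with Hölder's inequality gives (V1).

**Theorem 4** ([P, §5.2]). *Suppose that, in some orthonormal coordinates, no $b_{jk}$ changes sign.*

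*(a) Let $V\ge0$ and $W=|\mathbf B|+V\in RH_{n/2}$. For $\mu>0$, let $\tilde N(\mu)$ count the cubes $Q$ of a grid of side $\mu^{-1/2}$ with $\||\mathbf B|\|_{L^{n/2}(Q)}+\|V\|_{L^{n/2}(Q)}<1$. Then*
$$\tilde N(c\mu)\le N(\mu)\le\tilde N(C\mu).$$

*(b) Let $W=|\mathbf B|\in RH_{n/2}$, $V\in L^p_{\rm loc}$ with $p>1$, and $\mu\le0$. Then $N(\mu)\le2^{n+1}N_0$, where $N_0$ is the largest number of disjoint dyadic cubes satisfying*
$$\ell(Q)^2\big((|V|^p)_Q\big)^{1/p}\ge\kappa,\qquad\ell(Q)<|\mu|^{-1/2},\qquad\ell(Q)<\inf_Q\frac{\alpha}{m(\cdot,W)}.\tag{8}$$

*The positive constants $c,C,\alpha,\kappa$ depend only on $n$, the $RH_{n/2}$ constant of $W$ and, in (b), on $p$.*

We read the "number of minimal disjoint dyadic cubes" in [P] as $N_0$. The two agree whenever every cube satisfying (8) contains a minimal one. In [P] both parts are obtained by indicating changes to Shen's arguments in [S98] and [S96]. The proof below follows the cube-counting scheme of Fefferman–Phong [F] and Shen, but needs no fundamental solution.

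It uses three classical non-magnetic inequalities. Put $I\psi=|\cdot|^{1-n}*\psi$.

- **(I1)** [IL] If $a\in L^2(Q)$ on a cube $Q$ and $\operatorname{curl}a\in L^{n/2}(Q)$, there is a real $\phi\in W^{1,2}(Q)$ with $\|a-\nabla\phi\|_{L^n(Q)}\le C_n\|\operatorname{curl}a\|_{L^{n/2}(Q)}$.
- **(I2)** [H] On a John domain $E$, every $g\in W^{1,2}(E)$ satisfies $|g-g_E|\le C\,I(\mathbf 1_E|\nabla g|)$ a.e., with $C$ depending only on $n$ and the John constant.
- **(I3)** [F] If $U\ge0$, $1<p<n/2$, and $\int_PU^p\le K^p\ell(P)^{n-2p}$ for all dyadic cubes $P$, then $\int U|I\psi|^2\le C_{n,p}K\|\psi\|_2^2$.

*Proof.* Put $\rho=1/m(\cdot,W)$. By (7) and the sign condition, $\int|\mathbf B||f|^2\le C\|Df\|_2^2$, since a rotation changes $|\mathbf B|$ by at most a dimensional factor. So (6) gives
$$\int\rho^{-2}|f|^2\le Cq(f)\ \text{ in case (a)},\qquad\int\rho^{-2}|f|^2\le C\|Df\|_2^2\ \text{ in case (b)}.\tag{9}$$

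Let $Q$ be a cube of side $\ell<\alpha\rho(x)$ for some $x\in Q$, where $\alpha<1/\sqrt n$. The reverse Hölder inequality and (V1) give
$$\|W\|_{L^{n/2}(Q)}\le C\Phi(x,\sqrt n\,\ell)\le C\alpha^\delta,$$
where $\Phi$ now refers to $W$. Take $\phi$ from (I1), and put $h=a-\nabla\phi$ and $g=e^{-i\phi}f$. Then $\nabla g=e^{-i\phi}Df+ihg$. By the Hölder and Sobolev–Poincaré inequalities on $Q$,
$$\|hg\|_2\le C\alpha^\delta\big(\|\nabla g\|_2+\ell^{-1}\|g_Q\|_2\big).$$
Fix $\alpha$ so small that all such cubes satisfy
$$\|W\|_{L^{n/2}(Q)}<\tfrac12,\qquad\|\nabla g\|_{L^2(Q)}\le2\|Df\|_{L^2(Q)}+\ell^{-1}\|g_Q\|_{L^2(Q)}.\tag{10}$$

*Part (a).* Take a grid of side $\ell$. On each cube with $\ell<\alpha\sup_Q\rho$, impose the linear condition $g_Q=0$. By (10), there are at most $\tilde N(\ell^{-2})$ conditions. On these cubes, (10) and Poincaré's inequality give $\|f\|_{L^2(Q)}\le C\ell\|Df\|_{L^2(Q)}$. On the other cubes $\rho\le\ell/\alpha$. Summing and using (9), we get $\|f\|_2^2\le C\ell^2q(f)$. The choice $\ell^{-2}=C\mu$ proves the upper bound.

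For the lower bound, let $Q$ be counted by $\tilde N(\ell^{-2})$. Take $\phi,h$ from (I1) as before, and a cutoff $0\le\eta\le1$ supported inside $Q$, with $\eta=1$ on $\frac12Q$ and $|\nabla\eta|\le C/\ell$. Hölder's inequality gives
$$q(\eta e^{i\phi})=\int|\nabla\eta|^2+(|h|^2+V)\eta^2\le C\ell^{n-2}\le C\ell^{-2}\|\eta\|_2^2 .$$
These bounded functions have disjoint supports, and their mollifications converge in the form norm. Take $\ell^{-2}=c\mu$ with $c$ small.

*Part (b).* We may assume that $N_0<\infty$, and that $p<n/2$, because lowering $p$ does not increase $N_0$. Call a dyadic cube *heavy* if it satisfies the first condition in (8).

By Lemma 2, the maximal dyadic cubes $Q_j$ satisfying the other two conditions tile $\mathbb R^n$. The parent of $Q_j$ violates one of them, so Lemma 2 also gives $\ell(Q_j)^{-2}\le C(|\mu|+\rho^{-2})$ on $Q_j$. Define $g$ on each $Q_j$ as above. By (9) and (10),
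$$\sum_j\int_{Q_j}|\nabla g|^2+\ell(Q_j)^{-2}|g|^2\le C\big(\|Df\|_2^2+|\mu|\|f\|_2^2\big).\tag{11}$$

We cut each $Q_j$ into cubes and dyadic rings, as in [F] and [CDPX]. Let $N_j$ be the largest number of disjoint heavy subcubes of $Q_j$, so that $\sum N_j\le N_0$. If $N_j=0$, keep $Q_j$ as one piece.

Otherwise, let $\mathcal T$ be the tree of dyadic subcubes of $Q_j$ that contain a heavy cube. Call a cube of $\mathcal T$ a *node* unless it has exactly one child in $\mathcal T$. Any disjoint family in $\mathcal T$ has at most $N_j$ members, so there are at most $2N_j-1$ nodes. Let $Q$ be $Q_j$ or any dyadic child of a node. Let $Q'$ be the largest node contained in $Q$, or $\varnothing$ if there is none. The sets $E=Q\setminus Q'$ partition $Q_j$ into at most $2^{n+1}N_j$ pieces.

Up to a point, each piece $E$ is a disjoint union of dyadic cubes that contain no heavy cube, with at most $2^n$ of each size. A dyadic cube $P$ either lies in one of them or contains all those that it meets. In both cases
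$$\int_{P\cap E}|V|^p\le2^n\kappa^p\sum_{k\ge0}\big(2^{-k}\ell(P)\big)^{n-2p}\le C\kappa^p\ell(P)^{n-2p}.$$

The interior of $E$ is a John domain with a dimensional constant. This is clear for a cube. For a ring, let $Q=P_0\supset\dots\supset P_k=Q'$ be the dyadic chain. Each layer $P_i\setminus P_{i+1}$ consists of $2^n-1$ cubes connected through faces, and consecutive layers meet along a face of one of the smaller cubes. A John curve runs outward through the centres of these cubes and faces.

Thus (I2) and (I3) give
$$\int_E|V||g-g_E|^2\le C\kappa\int_E|\nabla g|^2 .$$
When $N_j>0$, impose $g_E=0$ on every piece of $Q_j$. This makes at most $2^{n+1}N_0$ linear conditions in all. When $N_j=0$, the cube $Q_j$ is not heavy, so
$$\int_{Q_j}|V||g_{Q_j}|^2\le\kappa\,\ell(Q_j)^{-2}\int_{Q_j}|g|^2.$$
Summing and using (11), we obtain
$$\int|V||f|^2\le C\kappa\big(\|Df\|_2^2+|\mu|\|f\|_2^2\big).$$
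For $\kappa\le1/C$ this gives $q(f)\ge\mu\|f\|_2^2$ on a subspace of codimension at most $2^{n+1}N_0$. ∎
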